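\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{A short existence proof for fiber-connected, indefinite Morse $2$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gay--Kirby existence theorem for indefinite and
for fiber-connected Morse $2$-functions, over any compact oriented surface and
relative to the boundary. All definite folds are removed at once by a formula
near one circle, and the fibers are then connected by two cancelling pairs of
surgeries. No Cerf theory is used. We also supply a necessary boundary
condition missing from the original statement.
\end{abstract}

\maketitle

Throughout, $X$ is an $n$-manifold with $n>2$ and $\Sigma$ is a surface, both
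smooth, compact, connected and oriented. Homotopies are rel boundary.

An ordinary Morse function, with values in a $1$-manifold, is
\emph{indefinite} if it has no local extrema. A map is \emph{fiber-connected}
if its point inverses are connected. Classically one obtains these properties
by cancelling and reordering handles. Over a surface one can do the same in
families, but there is a more direct route.

A \emph{Morse $2$-function} is a smooth map $p:X\to\Sigma$ with
$p^{-1}(\partial\Sigma)=\partial X$, equal in collars to $g\times\mathrm{id}$
for a Morse function $g:\partial X\to\partial\Sigma$, whose critical points are
\emph{folds} and \emph{cusps}:
\[
(t,y)\mapsto(t,Q(y)),\qquad (t,x,y)\mapsto(t,x^3-3tx+Q(y)),
\]
with $Q$ a nondegenerate quadratic form. Critical values may coincide only at
transverse double crossings of folds. The map is \emph{indefinite} if every
such $Q$ is indefinite. In that case each critical point has a chart in which
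\begin{equation}\label{E:saddle}
p=(t,\;x_1x_2+f(t,x_3,\dots,x_{n-1})),
\end{equation}
and so $p$ is an open map.

\begin{theorem}[Existence]\label{T:Existence}
Let $p:(X,\partial X)\to(\Sigma,\partial\Sigma)$ restrict to an indefinite,
surjective Morse function $g:\partial X\to\partial\Sigma$. Let
$\tilde p:X\to\tilde\Sigma$ be its lift to the cover corresponding to
$p_*(\pi_1(X))$.
\begin{enumerate}
\item The map $p$ is homotopic to an indefinite Morse $2$-function if and only
if $p_*(\pi_1(X))$ has finite index in $\pi_1(\Sigma)$ and
$\tilde p(\partial X)=\partial\tilde\Sigma$.
\item If $n>3$, $g$ is fiber-connected and $p_*(\pi_1(X))=\pi_1(\Sigma)$, then
$p$ is homotopic to a fiber-connected, indefinite Morse $2$-function.
\end{enumerate}
\end{theorem}

This is the theorem of Gay and Kirby, \cite[Theorem 2]{GK1} and
\cite[Theorem 1.1]{GK2}, except that they omit the condition
$\tilde p(\partial X)=\partial\tilde\Sigma$. That condition is automatic when
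$X$ is closed or $p_*$ is onto. It can fail otherwise, as the example at the
end of this note shows. Since it is necessary, Theorem~\ref{T:Existence} covers
every case in which their conclusion holds. Their uniqueness theorem is a
separate result and is not treated here.

The proof in \cite{GK1} is a sketch for $\Sigma=S^2$. The general proof in
\cite{GK2} builds maps to a square out of indefinite $1$-parameter families of
Morse functions, after moving attaching spheres into level sets, and reaches
other surfaces by Thom--Pontrjagin arguments. Part (1) for $\Sigma=S^2$ is due
to Saeki \cite{S1}, whose second proof \cite{S2} is the closest to ours. He
opens the definite circles with swallowtails, merges the resulting arcs into
one circle, and embeds its image by a sequence of disk moves. He then trades it
for an indefinite circle by the move of \cite[Figure 7]{GK1}, which goes back
to an example of Auroux, Donaldson and Katzarkov \cite{ADK}; see also
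\cite{Wi}. For $n=4$ and $\Sigma=S^2$, Baykur and Saeki \cite{BS} connect the
fibers algorithmically. The analogous theorem for continuous open and monotone
maps is Walsh's \cite{Wa}.

From Saeki we take the swallowtails and the plan of collecting the definite
folds on one circle, and formula \eqref{E:flip} below does the job of the
Gay--Kirby move. Fiberwise surgery is used to connect fibers, up to bordism, in
\cite{EGM} and \cite{Sa}, and our cancelling pair of surgeries is an elongated
form of the usual eye birth. The simplification comes from first placing in $X$
a surface $S$ that covers all of $\Sigma$ but one point. A path through the
definite folds can then return alongside its own image, within $S$, so the
resulting circle bounds an immersed disk in $\Sigma$ from the outset. The same
surface marks a component of each fiber, to which the others can be tubed.

Beyond general position and tubular neighborhoods we quote two facts.
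\begin{itemize}
\item \emph{Genericity} \cite{GG,L}. A smooth map with the above behavior near
the boundary can be $C^\infty$-approximated by Morse $2$-functions, without
change near $\partial X$ or near a given compact set of regular points.
\item \emph{Cancellation} \cite[\S5]{M}. Surgery on a $0$-sphere, followed by
surgery on a circle meeting the belt sphere transversely in one point, returns
the original manifold. The diffeomorphism can be taken to be the identity
outside a neighborhood of the surgeries.
\end{itemize}

Near a critical point of rank one, any smooth map to $\Sigma$ can be written
$(t,f)$ with $t$ a submersion, and the Hessian of $f$ on the level set of $t$
is well defined up to a nonzero factor. Call a critical point \emph{bad} unless
it has rank one and this Hessian takes both signs. Having no bad points is a
$C^2$-open condition, and a Morse $2$-function without bad points is
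indefinite. So we need not keep maps generic while removing bad points.

Call a curve or surface in $X$ \emph{horizontal} if $p$ immerses it. Any path
of regular points can be $C^0$-approximated by a horizontal one with prescribed
horizontal germs at its ends, since locally $p$ is a projection and paths in
the plane can be approximated by immersed ones.

\begin{lemma}\label{L:sheet}
Let $p$ and $g$ be as in Theorem~\ref{T:Existence}, with $p_*$ onto, and fix
$*\in\Int\Sigma$. After a homotopy, $p$ is a Morse $2$-function with regular
value $*$, and there is a compact surface $\bar S\subset X$ of regular points,
meeting $p^{-1}(*)$ in circles, such that $p$ restricts on
$S=\bar S-p^{-1}(*)$ to a finite covering of $\Sigma-*$. If $g$ is
fiber-connected, the covering has one sheet.
\end{lemma}

\noindent\textbf{Proof:}
First we find, for each component $\partial_i\Sigma$ of $\partial\Sigma$, an
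embedded circle $c_i\subset\partial X$ that covers it via $g$. Take a regular
level $F$ of $g$ over $\partial_i\Sigma$. As $g$ has no local maxima, almost
every ascending gradient line from $F$ goes once around and returns to $F$.
Choose one such line from each component of $F$. Some of these form a cycle
through distinct components. Join them within those components, and tilt the
joining paths to be transverse to the levels. This gives $c_i$, of some degree
$d_i\ge1$, with $d_i=1$ if $F$ is connected. Put $d=\prod d_i$, which is $1$ if
there is no boundary.

Let $\Sigma'$ be $\Sigma$ with $*$ blown up to a boundary circle by polar
coordinates. The classes $[\partial_i\Sigma]$ are part of a basis of
$H_1(\Sigma')$, so some homomorphism $H_1(\Sigma')\to\mathbb Z/d$ sends each
to $d/d_i$. Let $\bar S\to\Sigma'$ be the associated $d$-fold cover, and let
$\pi:\bar S\to\Sigma$ be its composite with the blow-down. The circles over
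$\partial_i\Sigma$ have degree $d_i$. Embed them in $\partial X$ as parallel
copies of $c_i$, so that $g=\pi$ on them.

Every component of $\bar S$ has boundary over $*$, so $\bar S$ is a thickening
of the circles just embedded together with a graph. Since $X$ is connected and
$p_*$ is onto, we can map this graph into $X$, edge by edge, so that its
composite with $p$ is homotopic to $\pi$ rel the circles. Since $n>2$, we can
embed the graph and thicken it to an embedding $\bar S\subset X$ that is a
product near $\partial X$. Then $p|\bar S\simeq\pi$ rel $\partial X$.

Each circle of $\pi^{-1}(*)$ has a neighborhood $S^1\times\C\times\R^{n-3}$ in
the oriented manifold $X$, with coordinates $(\theta,w,y)$, in which
$\bar S=S^1\times[0,\infty)\times0$ and $\pi=e^{im\theta}w$ for some $m\geq1$.
This formula defines a submersion near the circle. By homotopy extension, make
$p$ equal to this submersion near each such circle, to $\pi$ on $\bar S$, and
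to $g\times\mathrm{id}$ on a collar, and make it smooth with
$p(\Int X)\subset\Int\Sigma$. Now $\bar S$ consists of regular points. Perturb
$p$ away from $\bar S$ to be generic and transverse to $*$. $\Box$

\begin{lemma}\label{L:indef}
The map given by Lemma~\ref{L:sheet} is homotopic to an indefinite Morse
$2$-function. If $n>3$, the homotopy can be fixed near $\bar S$.
\end{lemma}

\noindent\textbf{Proof:}
\emph{Step 1: the bad set becomes a union of horizontal arcs.}
The bad set consists of circles of definite folds, and arcs of definite folds
ending in cusps. We make two small local changes away from
$\bar S\cup p^{-1}(*)$. In both, $\beta$ is a cutoff function equal to $1$ near
the origin.

Open each circle into an arc by a swallowtail. Explicitly, in a chart where
$p=(t,(x-t)^2+|y|^2)$, add $\delta^2\psi(x/\delta)\beta(t,y)$ to the second
coordinate. Here $\delta$ is small, $\psi$ has compact support, and $2+\psi''$
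has exactly two zeros, both simple. The critical curve becomes $y=0$,
$2t=2x+\delta\psi'(x/\delta)$, and has two cusps with indefinite folds between
them.

At each end of an arc we have $p=(t,x^3-3tx+|y|^2)$ with $y\in\R^{n-2}$. Choose
a smooth $\tau(t)$ of the same sign as $t$, with $|\tau|\le|t|$, equal to
$\pm e^{-1/|t|}$ near $0$ and to $t$ outside a very short interval. Add
$3(t-\tau)x\beta(x,y)$ to the second coordinate. This replaces $tx$ by $\tau x$
near the origin and creates no critical points elsewhere. The end of the arc is
now the half $t\geq0$ of the smooth horizontal curve
\[
x=\sqrt{\max(\tau(t),0)},\qquad y=0,
\]
whose other half is regular. Prolong the arcs slightly along these curves.
Orient each arc so that neighborhoods of its fold points map to the right of
its image.

\smallskip
\emph{Step 2: one circle through all the arcs.}
The regular points of $\Int X-p^{-1}(*)$ form a connected set. So there is a
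horizontal path $\gamma:[0,1]\to\Int X-p^{-1}(*)$ that runs once along each
oriented, prolonged arc, is otherwise regular, lies in $S$ near its ends, and
has $\gamma(0)=\gamma(1)$. Let its last portion approximately retrace its
earlier route, so that the loop $p\gamma$ is null-homotopic in $\Sigma-*$.

Thicken $p\gamma$ to an orientation-preserving immersion
$\iota:\C\to\Int\Sigma-*$ with $\iota|[0,1]=p\gamma$. Lift $\iota$ to
$\tilde\iota:\C\to S$ with $\tilde\iota(0)=\gamma(0)$. Because $p\gamma$ is
null-homotopic, $\tilde\iota$ agrees with $\gamma$ near both ends of $[0,1]$.
Complete $[0,1]$ to a smooth, counterclockwise, simple closed curve in $\C$.
Map this curve to $X$ by $\gamma$ on $[0,1]$ and by $\tilde\iota$ elsewhere. A
$C^1$-small perturbation, fixed on the prolonged arcs, makes the result an
embedded circle $K$, disjoint from $\bar S$ if $n>3$.

Near $K$ we have $p=\iota\circ P$, where $P$ maps $K$ diffeomorphically to a
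counterclockwise simple closed curve. Reparametrize $\C$ to make this the unit
circle. Then $\theta=\arg P$ is the projection of a tubular neighborhood
$S^1\times\R^{n-1}$ of $K$, on which
\[
P(\theta,y)=e^{h(\theta,y)+i\theta}
\]
for a real function $h$. Near the finitely many ends of the arcs we may take
these coordinates, in source and target, to be those of Step 1, recentered
along $K$ and its image. Then each point of $K$ is of one of three kinds:
\begin{enumerate}
\item[(a)] a regular point of $h(\theta,\cdot)$;
\item[(b)] a nondegenerate minimum of $h(\theta,\cdot)$ (not a maximum, by our
orientation of the arcs);
\item[(c)] a point near which $h=a(\theta,y_1)+y_2^2+\dots+y_{n-1}^2$ for some
function $a$.
\end{enumerate}
All bad points lie on $K$. We will remove them by changing $P$ on a compact
subset of the tube. Since $\C$ is convex, this changes $p$ by a homotopy.

\smallskip
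\emph{Step 3: pushing $K$ to the origin.}
Put $r=|y|$, and let $d$ and $d^2$ denote derivatives in $y$ only. For
$v\in\ker dr$ we have $d^2r(v,v)=|v|^2/r$. We claim that for small
$\epsilon>0$:
\begin{itemize}
\item[($\dagger$)] if $dh+\mu\,dr=0$ at a point with $r=\epsilon$, where
$\mu\ge0$, then $d^2h+\mu\,d^2r$ is positive on some vector in $\ker dr$.
\end{itemize}
Near a point of kind (c), the equation forces $y_2=\dots=y_{n-1}=0$, and the
vector $\partial/\partial y_2$ works. The rest of $K$ consists of compact
pieces of kinds (a) and (b). Along (a), $\mu=|dh|$ is bounded below, so
$\mu/\epsilon$ dominates $d^2h$. Along (b), $\partial h/\partial r>0$ at
$r=\epsilon$, so the equation has no solutions. This proves ($\dagger$).

Fix such an $\epsilon$. Choose a smooth function $\phi$ on $(0,\infty)$ with
$\phi'>0$ on $(0,\epsilon)$, equal to $\log r$ near $0$, to
$-e^{-1/(\epsilon-r)}$ just below $\epsilon$, and to $0$ for $r\ge\epsilon$.
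Note that $\phi''/\phi'\to-\infty$ as $r\nearrow\epsilon$. For even $k\ge2$ put
\[
P_k=e^{h+k\phi(r)+i\theta}.
\]
This extends smoothly over $K$ as $e^{h+i\theta}r^k$, and equals $P$ for
$r\geq\epsilon$.

For large $k$, the map $P_k$ has no bad points off $K$. Suppose otherwise, and
take bad points with $0<r<\epsilon$ for a sequence $k\to\infty$. At these
points $dh+\mu_k\,dr=0$, where $\mu_k=k\phi'(r)$, and the Hessian is
\[
H_k=d^2h+\mu_k\,d^2r+\mu_k\frac{\phi''}{\phi'}\,dr^2 .
\]
As $\mu_k=|dh|$ is bounded, $r\to\epsilon$. Pass to a subsequence along which
the points converge and $\mu_k\to\mu\geq0$. The last term of $H_k$ vanishes on
$\ker dr$, so by ($\dagger$) the form $H_k$ eventually takes a positive value.
It also eventually takes a negative value. If $\mu>0$, this is because the last
term tends to $-\infty$ on $\partial/\partial r$. If $\mu=0$, the limit point
is a critical point of $p$ off $K$, hence not bad, so $d^2h$ takes a negative
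value there; the second term tends to zero and the last is nonpositive. Thus
$H_k$ takes both signs, a contradiction.

\smallskip
\emph{Step 4: a linear perturbation.}
Fix such a $k$. Near $K$, use $e^{h/k}y$ as the new coordinate $y$, so that
$P_k=e^{i\theta}|y|^k$. Replace this by
\begin{equation}\label{E:flip}
e^{i\theta}|y|^k+\eta\,(y_1+iy_2),
\end{equation}
cutting off the new term outside a fixed smaller neighborhood of $K$. For small
$\eta>0$ there are no bad points in the cutoff region, by openness.

The map \eqref{E:flip} commutes with simultaneous rotation of $\theta$, of
$y_1+iy_2$ and of the target, so it suffices to examine it at $\theta=0$.
Writing $r=|y|$ again, the differentials of its real and imaginary parts there
are
\[
kr^{k-2}\,y\cdot dy+\eta\,dy_1\qquad\text{and}\qquad r^k\,d\theta+\eta\,dy_2 .
\]
These are dependent only where the first vanishes, that is, at
$y=(-r,0,\dots,0)$ with $kr^{k-1}=\eta$. There the rank is one, and the kernel
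contains $\partial_{y_1}$ and $\partial_\theta-(r/k)\partial_{y_2}$. On these
two vectors the Hessian of the real part $r^k\cos\theta+\eta y_1$ takes the
values
\[
k(k-1)r^{k-2}>0\qquad\text{and}\qquad -r^k+r^k/k<0 .
\]
No bad points remain, and genericity finishes the proof. $\Box$

\medskip
The next lemma connects the fibers wherever there is a section.

\begin{lemma}\label{L:connect}
Let $n>3$ and let $p$ be an indefinite Morse $2$-function. Let
$U\subset\Int\Sigma$ be a noncompact open set such that $p^{-1}(U)$ is
connected and $p$ has a smooth section $\sigma$ over $U$. Let $A\subset U$ be
compact with nonempty interior. Then $p$ is homotopic to an indefinite Morse
$2$-function whose fiber over a regular value $q$ is connected whenever
$q\in A$ or $p^{-1}(q)$ is connected. The homotopy can be fixed near a given
compact horizontal disk $E$ disjoint from $\sigma(U)$.
\end{lemma}

\noindent\textbf{Proof:}
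\emph{Step 1: one disk meeting every component of every fiber over $A$.}
Some compact set of regular points meets all these components. Indeed, in a
chart \eqref{E:saddle}, each point near the origin can slide within its fiber,
along $x_1x_2=\text{const}$, to the regular set $\max(|x_1|,|x_2|)=\delta$.
Hence there are finitely many charts $U_j\times\R^{n-2}\subset p^{-1}(U)$, in
which $p$ is the projection, and compact sets $A_j\subset U_j$, such that each
component contains a slice $q\times\R^{n-2}$ with $q\in A_j$ for some $j$.

We choose disjoint horizontal disks in these charts, one chart at a time. Let
$Z$ be the union of $\sigma(U)$, $E$ and the disks already chosen. It is closed
over $U$ and meets each fiber in a finite set. So each $q\in A_j$ has a closed
disk neighborhood $V$ such that $V\times y$ misses $Z$ for a nonempty open set
of $y$'s. Cover $A_j$ by the interiors of finitely many such $V$, and choose a
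different $y$ for each.

The disks, $\sigma(U)$, $E$ and the critical set all have codimension at least
two. We can therefore join the disks in a chain by disjoint horizontal arcs in
$p^{-1}(U)$ that otherwise miss these sets, and thicken the arcs to horizontal
bands. After a slight enlargement we have a horizontal embedding
\[
s:\Omega=\{u\in\R^2:|u|\le2\}\to p^{-1}(U)-(\sigma(U)\cup E)
\]
such that the image of the open unit disk meets every component of every fiber
over $A$. Put $\iota=p\circ s$. We may assume that the image of the unit circle
under $\iota$ is in general position with itself and with the critical values.

\smallskip
\emph{Step 2: a second disk with the same projection.}
Since $U$ is a noncompact surface, the oriented normal bundle of $\sigma(U)$ is
trivial. So $\sigma(U)=U\times0$ has a neighborhood $U\times\R^{n-2}$ on which
$p$ is the projection. Using $\R^2\subset\R^{n-2}$, put
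\[
s'(u)=(\iota(u),\epsilon u).
\]
This is an embedding, and for small $\epsilon>0$ it misses $s(\Omega)$ and $E$.
The point $s'(u)$ lies in the fiber component of $\sigma(\iota(u))$.

Take a regular value $q_0\in A$ off the image of the unit circle. By Step 1
there is $u_0$ with $|u_0|<1$ such that $s(u_0)$ lies in the fiber component of
$\sigma(q_0)$. Join $s(u_0)$ to $s'(u_0)$ by an arc $\alpha$ in this fiber,
avoiding its finitely many other points on $s(\Omega)\cup s'(\Omega)\cup E$.
The two unit disks and $\alpha$ have a neighborhood $N$, disjoint from $E$, on
which $p=\iota\circ P$ for a submersion $P:N\to\Int\Omega$ with
$Ps(u)=Ps'(u)=u$.

\smallskip
\emph{Step 3: two cancelling surgeries.}
Surgery on a framed $(j-1)$-sphere in a fiber can be done fiberwise, as
follows. Suppose that $P$ is the projection on a subset
$\{|u|<1+\delta\}\times S^{j-1}\times\R^{n-1-j}$, for some coordinate $u$.
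Replace this subset by
\[
\{(u,a,b)\in\R^2\times\R^j\times\R^{n-1-j}:\
|u|<1+\delta,\ \ |a|^2-|b|^2=|u|^2-1\},
\]
glued in along $a\ne0$ by $(u,a,b)\mapsto(u,a/|a|,|a|b)$, and extend $P$ as
$u$. This removes $\{|u|\le1\}\times S^{j-1}\times0$ and inserts the sphere
$\{a=0\}\cong S^{n-j}$, so it is ordinary surgery on $S^{j-1}$ with that belt
sphere. The fibers over $|u|<1$ are surgered, and those over $|u|>1$ are
unchanged. The only new critical points are the folds $a=b=0$, $|u|=1$, and
they are indefinite if $1\le j\le n-2$.

Do this first with $j=1$ on the pairs $\{s(u),s'(u)\}$, framed so as to
preserve orientability. The arc $\alpha$ closes up through the new tube to a
circle $L$ in the fiber over $u_0$, meeting the belt sphere transversely once.
That fiber is orientable, so $L$ has trivial normal bundle in it. Now apply the
construction with $j=2\le n-2$ to $L$, over a very small disk about $u_0$.

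By cancellation, the resulting manifold is diffeomorphic to $N$, by the
identity outside a compact set. Since $\Omega$ is convex, the new $P$ is
homotopic to the old one with compact support. We have thus changed $p$ by a
homotopy. The new map is an indefinite Morse $2$-function, because its two new
fold circles are indefinite and in general position.

Over a regular value $q$, the first surgery tubes $s(u)$ to $s'(u)$ for each
$u\in\iota^{-1}(q)$ with $|u|<1$. This keeps a connected fiber connected, and
if $q\in A$ it joins every component to that of $\sigma(q)$. The second surgery
changes a fiber along at most one circle. This circle crosses the waist of a
tube exactly once, so it does not separate, and the fiber stays connected.
$\Box$

\medskip
\noindent\textbf{Proof of existence, Theorem~\ref{T:Existence}:}
(1) If $p$ is an indefinite Morse $2$-function, then $\tilde p$ is open and has
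compact image, so it is onto. Hence the cover is finite and
$\tilde p(\partial X)=\partial\tilde\Sigma$. Both conditions are invariant
under homotopy rel boundary. Conversely, when they hold, Lemmas~\ref{L:sheet}
and~\ref{L:indef} apply to $\tilde p$, with collars lifted from $\Sigma$.
Projecting the result to $\Sigma$ gives a map without bad points, which we
perturb to be generic.

(2) By Lemmas~\ref{L:sheet} and~\ref{L:indef} we may assume that $p$ is
indefinite and that $S$ is the image of a section over $\Sigma-*$. Near the
circle $\bar S\cap p^{-1}(*)$, the fiber is a manifold of dimension at least
two. So there is a small horizontal disk $E$, disjoint from $\bar S$, which $p$
maps diffeomorphically to a disk $D\subset\Int\Sigma$ centered at $*$. Let
$D_0$ be a smaller concentric disk. Let $C$ be an open collar of
$\partial\Sigma$, disjoint from $D$, over which $p=g\times\mathrm{id}$.

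Apply Lemma~\ref{L:connect} with $U=\Int\Sigma-*$ and $A=\Sigma-C-\Int D_0$,
keeping $E$ fixed. Here $p^{-1}(U)$ is connected because $p^{-1}(*)$ has
codimension two. Now all regular fibers outside $D_0$ are connected.

As $p$ is open and proper, each component of $p^{-1}(\Int D)$ maps onto
$\Int D$. Some fiber there is connected, so there is only one component. Apply
Lemma~\ref{L:connect} again, with $U=\Int D$, $A=D_0$ and the section given by
$E$. Now all regular fibers are connected.

Finally, suppose that a singular fiber were separated by two disjoint open
sets. Every nearby fiber would lie in their union, by compactness, and would
meet both, by openness. Since regular values are dense, this is impossible.
$\Box$

\medskip
We end with an example showing that finite index alone is not enough in part
(1). Let $\Sigma$ be a torus with one hole and let $\tilde\Sigma$ be a
connected double cover. Since $\partial\Sigma$ is a commutator, $\tilde\Sigma$
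has two boundary circles. Its fundamental group is free of rank three. Let $X$
be the interior connected sum of $S^1\times B^{n-1}$ with three copies of
$S^1\times S^{n-1}$. Choose $\tilde p:X\to\tilde\Sigma$ that projects
$\partial X=S^1\times S^{n-2}$ onto one boundary circle and sends the circle
factors of the other three summands to generators of $\pi_1(\tilde\Sigma)$. The
composite $p:X\to\Sigma$ restricts on the boundary to a fiber bundle with
connected fibers, and $p_*(\pi_1(X))$ has index two. But $\tilde p(\partial X)$
misses the second boundary circle, so $p$ is not homotopic rel boundary to any
indefinite Morse $2$-function.

\end{document}
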